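\documentclass{appolb}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Strong decays of excited vector mesons\\ with arbitrary mixing and overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the decays of the $2^3S_1$ and $1^3D_1$ strange-antistrange
vector mesons in a flavour-symmetric model, allowing an arbitrary mass matrix
and summing the loops of their common decay channels. The widths of every pole
into two pseudoscalars and into a vector and a pseudoscalar lie within one
ellipse. This ellipse does not depend on the mass matrix and is fixed by $\rho$
and $K^*$ data and one quark-spin sign. It follows that an $s\bar s$ state with
the mass of $X(1750)$ which obeys the measured limit on $K^*\bar K$ has a width
into these channels between 98 and 130 MeV, with a further uncertainty of about
20\%. The measured total width is $120\pm10$ MeV. The decays of $X(1750)$ are
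thus compatible with those of the missing partner of $\phi(1680)$, which had
been predicted as a broad, $K^*\bar K$-dominated $\phi(1930)$.
\end{abstract}

\section{Introduction}

Most light mesons of Quantum Chromodynamics (QCD) can be arranged in
quark-antiquark nonets \cite{godfrey,pdg}. Two excited nonets have
$J^{PC}=1^{--}$. The mainly $2^3S_1$ nonet $V_E$ consists of $\rho(1450)$,
$K^*(1410)$, $\omega(1420)$ and $\phi(1680)$. The mainly $1^3D_1$ nonet $V_D$
contains $\rho(1700)$, $K^*(1680)$ and $\omega(1650)$, but its $s\bar s$ member
is missing.

Piotrowska and Giacosa \cite{pg}, and in more detail Ref.~\cite{prg}, described
the decays of both nonets into two pseudoscalars ($PP$) and into a vector and a
pseudoscalar ($VP$) with four couplings. They predicted a $\phi(1930)$ with
widths of 104, 260 and 67 MeV into $K\bar K$, $K^*\bar K$ and $\phi\eta$
(charge conjugates are always included). That calculation is at tree level and
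assumes the same $S$--$D$ mixing for all flavours; Ref.~\cite{prg} leaves
flavour-dependent mixing and loops open. Other predictions also fix the
composition of the state. Quark-model calculations \cite{bbp,wang,li} take it
to be pure $1^3D_1$, and Ref.~\cite{wang} finds a width above 800 MeV. Lattice
QCD has determined both resonances at the $SU(3)$ point \cite{jd,dj}. Assuming
that the mixing does not change with the quark mass, Ref.~\cite{jd} estimates
only 13 MeV for $K^*\bar K$ and 5 MeV for $\phi\eta$.

A second vector state has in fact been observed near $\phi(1680)$. It is the
$X(1750)$, seen in $K^+K^-$ by FOCUS \cite{focus} and BESIII \cite{bes}, see
Tab.~1. The possibility of two distinct states was discussed in
Ref.~\cite{bbp}, and the PDG has listed them separately since 2022. However,
$X(1750)$ is narrow and is not seen in $K^*\bar K$, unlike the state of
Refs.~\cite{pg,prg}.

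\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
 & $\phi(1680)$ & $X(1750)$\\
\hline
Mass [MeV] & $1680\pm20$ & $1753.8\pm2.7$\\
\hline
Width [MeV] & $150\pm50$ & $120\pm10$\\
\hline
Ratio of widths & $K\bar K/K^*\bar K=0.07\pm0.01$ & $K^*\bar K/K\bar K<0.20$\\
\hline
\end{tabular}
\caption{The two observed states \cite{pdg,dm1,focus}. The limit (90\% C.L.)
is converted from the published one in Sec.~3.}
\end{table}

In this work we keep the interaction of Ref.~\cite{pg} and remove both
restrictions in the $s\bar s$ sector. We derive bounds on the widths that hold
for every mass matrix and to all orders in the decay loops. They turn the limit
on $X(1750)\to K^*\bar K$ into a prediction for the width of this state, without
using any $s\bar s$ data in the couplings. We also obtain the decays of the
partner, at any mass, from the branching ratio of $\phi(1680)$.

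The tools are known: the $K$-matrix \cite{chung}, mixing through common decay
channels \cite{anisovich,achasov}, and the unitarity argument of Bell and
Steinberger \cite{bs}. A $1^3D_1$ admixture in $\phi(1680)$ was suggested, for
example, in Ref.~\cite{quadros}. To our knowledge, the mixing-independent bounds
for these nonets and the resulting width of $X(1750)$ are new.

\section{The model}

Let $P$ and $V$ be the ground-state pseudoscalar and vector nonets. The
interaction is \cite{pg,prg}
\begin{equation}
\mathcal L=\sum_{R=E,D}\left[ig_{RPP}\,\mathrm{Tr}\big([\partial^\mu P,V_{R,\mu}]P\big)
+g_{RVP}\,\mathrm{Tr}\big(\tilde V_R^{\mu\nu}\{V_{\mu\nu},P\}\big)\right],
\label{lag}
\end{equation}
with ideally mixed isoscalar vectors. At unit coupling, the tree-level widths of
an $s\bar s$ state of mass $m$ are \cite{prg}
\begin{equation}
\gamma_{K\bar K}=\frac{k^3}{24\pi m^2},\qquad
\gamma_{K^*\bar K}=\frac{k^3}{96\pi},\qquad
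\gamma_{\phi\eta}=\frac{k^3\sin^2\theta_P}{96\pi},
\label{gam}
\end{equation}
where $k$ is the momentum in the given channel and $\theta_P=-42^\circ$. The two
$VP$ channels share one coupling, so we set $\gamma_P=\gamma_{K\bar K}$ and
$\gamma_V=\gamma_{K^*\bar K}+\gamma_{\phi\eta}$. We collect the couplings in
\begin{equation}
g=\begin{pmatrix}g_{EPP}&g_{EVP}\\ g_{DPP}&g_{DVP}\end{pmatrix},\qquad
G=g^Tg=\begin{pmatrix}G_{PP}&G_{PV}\\ G_{PV}&G_{VV}\end{pmatrix}.
\end{equation}
The matrix $g$ is real and, for the values used below, invertible. The matrix
$G$ is unchanged by a rotation of the two fields $(\phi_E,\phi_D)$.

We give these fields an arbitrary real symmetric mass matrix $M^2$. Summing the
chains of $PP$ and $VP$ loops gives the transverse propagator
\begin{equation}
\Delta^{-1}(s)=M^2-s-i\,g\,\rho(s)\,g^T,\qquad
\rho_a(s)=\sqrt s\,\gamma_a(\sqrt s),
\label{prop}
\end{equation}
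with $\rho=\mathrm{diag}(\rho_P,\rho_V)$. As usual in the $K$-matrix approach,
the real parts of the loops are taken to be linear in $s$ across the resonance
region, and are absorbed in $M^2$ and in the normalization of the fields.
Flavour symmetry is imposed on the resulting couplings. The amplitude is
\begin{equation}
t=g^T\Delta g=(K^{-1}-i\rho)^{-1},\qquad K=g^T(M^2-s)^{-1}g ,
\end{equation}
and $1+2i\rho^{1/2}t\rho^{1/2}$ is unitary. Equations (\ref{lag}) and
(\ref{prop}) define the model.

\medskip\noindent\textit{Widths of one state.}
Let $s_R=m^2-im\Gamma$ be a simple pole, with $\rho$ continued from the real axis
above the three thresholds. There is a complex vector $\psi$ with
$\Delta^{-1}(s_R)\psi=0$ and $\psi^\dagger\psi=1$. Define
$c=(c_P,c_V)^T=g^T\psi$. Since $\Delta$ is symmetric, the residue of $t$ is
proportional to $cc^T$, so $c_V/c_P$ is the ratio of the decay amplitudes at the
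pole. Since $g$ is real, $\psi^\dagger\Delta^{-1}(s_R)\psi=0$ reads
\begin{equation}
\psi^\dagger M^2\psi-m^2+im\Gamma-i\sum_a\rho_a(s_R)|c_a|^2=0 .
\end{equation}
The first term is real. The mass matrix therefore drops out of the imaginary
part:
\begin{equation}
\Gamma=\Gamma_{PP}+\Gamma_{VP}=\hat\gamma_P|c_P|^2+\hat\gamma_V|c_V|^2,\qquad
\hat\gamma_a=\frac{\mathrm{Re}\,\rho_a(s_R)}{m}.
\label{sum}
\end{equation}
This defines partial widths that add up to the pole width. The function $\rho_a$
is real on the real axis, so
$\hat\gamma_a=\gamma_a(m)[1-m^2\Gamma^2\rho_a''/(2\rho_a)+\dots]$ has no term
linear in $\Gamma$.

Inserting $\psi=(g^T)^{-1}c$ into $\psi^\dagger\psi=1$ gives
$c^\dagger G^{-1}c=1$, that is,
\begin{equation}
G_{VV}|c_P|^2-2G_{PV}\,\mathrm{Re}(c_P^*c_V)+G_{PP}|c_V|^2=\det G .
\label{norm}
\end{equation}
We introduce
\begin{equation}
x=\frac{\Gamma_{PP}}{\hat\gamma_PG_{PP}},\qquad
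y=\frac{\Gamma_{VP}}{\hat\gamma_VG_{VV}},\qquad
\kappa=\frac{G_{PV}}{\sqrt{G_{PP}G_{VV}}}.
\end{equation}
Divided by $G_{PP}G_{VV}$, Eq.~(\ref{norm}) becomes
$x+y-2\kappa\sqrt{xy}\cos\delta=1-\kappa^2$, where $\delta$ is the phase of
$c_V/c_P$. Hence, \emph{for every mass matrix and any overlap of the two
resonances, the widths of each pole lie within the ellipse}
\begin{equation}
(x+y-1+\kappa^2)^2\le4\kappa^2xy .
\label{ellipse}
\end{equation}
Using $2\sqrt{xy}\le x+y$, we find in particular
$1-|\kappa|\le x+y\le1+|\kappa|$. For small $|\kappa|$, a state that decouples
from $VP$ must carry almost all the $PP$ strength of the two nonets.

With $w=c_V/c_P$, Eqs.~(\ref{sum}) and (\ref{norm}) give
\begin{equation}
\Gamma=\frac{(\hat\gamma_P+\hat\gamma_V|w|^2)\,\det G}
{G_{VV}-2G_{PV}\,\mathrm{Re}\,w+G_{PP}|w|^2}.
\label{width}
\end{equation}
This is the Rayleigh quotient $c^\dagger\hat\gamma c/c^\dagger G^{-1}c$ with
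$\hat\gamma=\mathrm{diag}(\hat\gamma_P,\hat\gamma_V)$. It lies between the
eigenvalues of $\hat\gamma G$,
\begin{equation}
\Gamma_\pm=\tfrac12\Big[\tau\pm\sqrt{\tau^2-4\hat\gamma_P\hat\gamma_V\det G}\Big],
\qquad \tau=\hat\gamma_PG_{PP}+\hat\gamma_VG_{VV}.
\label{pm}
\end{equation}
A further decay channel adds a term to Eq.~(\ref{prop}) and to the total width,
but does not enter Eq.~(\ref{norm}). Equations (\ref{ellipse})--(\ref{pm}) then
remain valid, with $\Gamma$ replaced by $\Gamma_{PP}+\Gamma_{VP}$.

\medskip\noindent\textit{Widths of the partner.}
Let $\psi_1=(\cos\theta,\sin\theta)^T$ and $\psi_2$ be the real orthonormal
eigenvectors of $M^2$, with eigenvalues $m_1^2$ and $m_2^2$. Then
$K=\sum_nc_nc_n^T/(m_n^2-s)$ with $c_n=g^T\psi_n$, and the $K$-matrix widths are
$\gamma_a(m_n)c_{na}^2$. They obey Eqs.~(\ref{norm})--(\ref{pm}) with
$\hat\gamma=\gamma$, and they trace the boundary of the ellipse as $\theta$
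varies. The results of Ref.~\cite{pg} are the case $\theta=0$.

Suppose that $r=c_{1P}/c_{1V}$ is known, and let $p$ and $v$ be the columns of
$g$. Then $\psi_1\cdot(p-rv)=0$, so $\psi_2=(p-rv)/\sqrt Q$ up to a sign, where
$Q=G_{PP}-2rG_{PV}+r^2G_{VV}$. Together with Eq.~(\ref{norm}) this yields
\begin{equation}
c_{2P}=\frac{G_{PP}-rG_{PV}}{\sqrt Q},\qquad
c_{2V}=\frac{G_{PV}-rG_{VV}}{\sqrt Q},\qquad
c_{1V}^2=\frac{\det G}{Q}.
\label{partner}
\end{equation}

\medskip\noindent\textit{The relative sign.}
The matrix $G$ depends on
$\sigma=\mathrm{sign}(g_{EPP}g_{EVP}g_{DPP}g_{DVP})$. This sign cannot be changed
by redefining fields, but it drops out of the widths at $\theta=0$. We take it
from the standard spin algebra of decays in which the initial quarks keep their
spins and the new pair has spin 1 \cite{bcps,bct}.

Write the spin wave functions as $\chi=1$ for a pseudoscalar and
$\chi=\vec\sigma\cdot\vec\epsilon$ for a vector. The amplitude for the final
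state $AB$ is proportional to
$T^{ij}\,\mathrm{tr}(\sigma^i\chi_A^\dagger\sigma^j\chi_B^\dagger)$, where $i$ and
$j$ label the spins of the initial and the new pair. In a $P$ wave the spatial
overlap $T^{ij}$ is linear in the initial polarization $\vec e$ and in $\vec k$.
An orbital scalar and a symmetric traceless orbital tensor give, respectively,
\begin{equation}
T_S^{ij}\propto e^ik^j,\qquad
T_D^{ij}\propto\tfrac32\big(\delta^{ij}\,\vec e\cdot\vec k+k^ie^j\big)-e^ik^j .
\end{equation}
The $PP$ amplitude selects the trace of $T$, and the $VP$ amplitude selects its
antisymmetric part. For $T_D$ these are $5$ and $-5/2$ times those of $T_S$. At
equal kinematics we thus have $g_{DPP}/g_{DVP}=-2\,g_{EPP}/g_{EVP}$. We use only
the sign: $\sigma=-1$ if the two nonets are mainly $S$ and mainly $D$ wave in the
$\rho$ and $K^*$ sectors.

\section{Results}

We fix $G$ without $s\bar s$ data. The measured $\rho$ and $K^*$ widths are read
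as $K$-matrix widths, with a common mixing angle in these two sectors. Three
moduli were obtained in Ref.~\cite{pg} from $K^*(1410)$ and $K^*(1680)$, and we
keep them. The fourth, $g_{EVP}=18.4\pm3.8$, came from $\phi(1680)$ and must be
replaced. That value gives $\Gamma_{\rho(1450)\to\omega\pi}=74.7$ MeV, while the
experimental width is about 84 MeV \cite{pg}. We rescale it by $\sqrt{84/74.7}$
and retain its relative error. With $VP$ couplings in GeV$^{-1}$ throughout,
\begin{equation}
g=\begin{pmatrix}3.66\pm0.40&19.5\pm4.0\\-7.15\pm0.94&16.5\pm3.5\end{pmatrix},\qquad
G=\begin{pmatrix}64.52&-46.6\\-46.6&652.5\end{pmatrix}.
\label{values}
\end{equation}
Hence $\det G=3.993\times10^4$ and $\kappa=-0.23$. The errors are treated as
independent and propagated linearly.

Two checks support these inputs. The modulus of the double ratio, equal to 2 in
the spin algebra, is $2.3\pm0.8$ in Eq.~(\ref{values}). Moreover, the flavour
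relation on which we rely most works well for the ground states: the widths of
47.3 MeV for $K^{*}(892)^0\to K\pi$ and 2.09 MeV for $\phi(1020)\to K^+K^-$
\cite{pdg} give $PP$ couplings of 12.5 and 12.6.

The factors of Eq.~(\ref{gam}) are listed in Tab.~2. At the $X(1750)$ pole,
$\hat\gamma_P$ differs from $\gamma_P$ by less than 0.1\%, and $\hat\gamma_V$ from
$\gamma_V$ by about 3\%. We neglect these differences.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$m$ [MeV] & $\gamma_{K\bar K}$ & $\gamma_{K^*\bar K}$ & $\gamma_{\phi\eta}$\\
\hline
1680 & 1.466 & 0.3205 & 0.0363\\
1754 & 1.633 & 0.4701 & 0.0809\\
1930 & 2.021 & 0.9339 & 0.2416\\
\hline
\end{tabular}
\caption{Widths in MeV at unit coupling, for $m_K=495.6$, $m_{K^*}=893.6$,
$m_\eta=547.9$ and $m_\phi=1019.5$ MeV.}
\end{table}

\medskip\noindent\textit{The width of $X(1750)$.}
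Let $b=\Gamma_{K^*\bar K}/\Gamma_{K\bar K}$. FOCUS bounded the rate into
$K_SK^\pm\pi^\mp$ relative to $K^+K^-$. The limit is 0.065 through the neutral
$K^*$ and 0.183 through the charged $K^*$ (90\% C.L., interference neglected)
\cite{focus}. Each of these chains carries a fraction
$\frac12\cdot\frac23\cdot\frac12=\frac16$ of $K^*\bar K$, while $K^+K^-$ is one
half of $K\bar K$. Both measured ratios thus equal $b/3$, and the limits are
$b<0.20$ and $b<0.55$.

At 1754 MeV one has $|w|^2=3.47\,b$, so $b\le0.20$ means $|w|\le0.833$. Equation
(\ref{width}) becomes
\begin{equation}
\Gamma_{PP}+\Gamma_{VP}=99.9\ \mathrm{MeV}\times
\frac{1+0.337|w|^2}{1+0.143\,\mathrm{Re}\,w+0.0989|w|^2}.
\end{equation}
At fixed $|w|$ the extremes occur for real $w$. On the real line the quotient has
just two stationary points, the minimum $\Gamma_-=98$ MeV at $w=0.29$ and the
maximum $\Gamma_+=367$ MeV at $w=-10.2$. At $w=0.833$ and $w=-0.833$ it equals 104
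and 130 MeV. We conclude that, for every mass matrix,
\begin{equation}
b\le0.20\quad\Longrightarrow\quad
98\ \mathrm{MeV}\le\Gamma_{PP}+\Gamma_{VP}\le130\ \mathrm{MeV}.
\label{main}
\end{equation}
Of this, $K\bar K$ contributes between 84 and 105 MeV. The couplings add an
uncertainty of about 20\% to these limits. The weaker bound $b\le0.55$ raises the
upper limit in Eq.~(\ref{main}) to 166 MeV.

The measured width, $120\pm10$ MeV, was not used and lies in the predicted
interval. An unmixed state of the same mass would have a width of 233 MeV and
$b=1.5$. The sign from the spin algebra is essential: for $\sigma=+1$ the upper
limit in Eq.~(\ref{main}) would be 33 MeV.

The result depends little on the poorly known $VP$ couplings. At $b=0$,
Eq.~(\ref{width}) reduces to
\begin{equation}
\Gamma_0=\gamma_P\,\frac{\big(|g_{DPP}|+u\,|g_{EPP}|\big)^2}{1+u^2},\qquad
u=\left|\frac{g_{DVP}}{g_{EVP}}\right|,
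\label{dark}
\end{equation}
which gives $100\pm21$ MeV at $u=0.85\pm0.25$. As $u$ grows, $\Gamma_0$ rises from
83 MeV at $u=0$ to 105 MeV at $u=0.51$, and returns to 83 MeV at $u=1.39$. The
width of $X(1750)$ is therefore essentially set by the $K\pi$ widths of
$K^*(1410)$ and $K^*(1680)$.

\medskip\noindent\textit{The partner of $\phi(1680)$.}
We now start from $\phi(1680)$ and use no decay data on $X(1750)$. The ratio in
Tab.~1 gives $|r|=0.124\pm0.009$. Equation (\ref{partner}) has one solution for
each sign of $r$:
\begin{align}
\mathrm{A}\ (r>0):\quad&\theta=8^\circ,& c_{2P}&=7.58\pm0.92,& c_{2V}&=-13.7\pm3.8,\nonumber\\
\mathrm{B}\ (r<0):\quad&\theta=50^\circ,& c_{2P}&=7.40\pm0.93,& c_{2V}&=4.3\pm4.9 .
\end{align}
The corresponding values of $c_{1V}$ are $21.5\pm3.3$ and $25.2\pm3.5$. The widths
are given in Tab.~3.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c||c|}
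\hline
Channel & No mixing & Solution A & Solution B & Exp.\\
\hline\hline
\multicolumn{5}{|c|}{$\phi(1680)$}\\
\hline
$K\bar K$ & $19.8\pm4.3$ & $10\pm3$ & $14\pm4$ & seen\\
$K^*\bar K$ & $110\pm46$ & $149\pm46$ & $203\pm56$ & dominant\\
$\phi\eta$ & $12.2\pm5.1$ & $17\pm5$ & $23\pm6$ & seen\\
Sum & 142 (fitted) & $176\pm54$ & $240\pm67$ & $150\pm50$\\
\hline
\multicolumn{5}{|c|}{Partner at 1754 MeV}\\
\hline
$K\bar K$ & $83\pm22$ & $94\pm23$ & $90\pm23$ & seen\\
$K^*\bar K$ & $128\pm54$ & $89\pm49$ & $9^{+31}_{-9}$ & not seen\\
$\phi\eta$ & $22\pm9$ & $15\pm8$ & $1.5^{+5.4}_{-1.5}$ & \\
Sum & 233 & 198 & 100 & $120\pm10$\\
$b$ & 1.5 & 0.94 & 0.10 & $<0.20$\\
\hline
\multicolumn{5}{|c|}{Partner at 1930 MeV}\\
\hline
$K\bar K$ & $104\pm28$ & $116\pm28$ & $111\pm28$ & \\
$K^*\bar K$ & $260\pm109$ & $176\pm98$ & $17^{+62}_{-17}$ & \\
$\phi\eta$ & $67\pm28$ & $46\pm25$ & $4.5^{+16}_{-4.5}$ & \\
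Sum & 431 & 338 & 133 & \\
\hline
\end{tabular}
\caption{$K$-matrix widths in MeV. The unmixed entries at 1680 and 1930 MeV are
from Ref.~\cite{pg}. The data in the middle block refer to $X(1750)$. Asymmetric
errors correspond to the $1\sigma$ range of $c_{2V}$.}
\end{table}

The $K\bar K$ width of the partner is nearly the same in both solutions, while its
$VP$ widths differ by a factor of ten. Solution B reproduces the width of
$X(1750)$ and its absence from $K^*\bar K$. It gives a $\phi(1680)$ width 1.1
standard deviations above the PDG estimate. Its $VP$ widths are also close to the
lattice estimates of 13 and 5 MeV \cite{jd}, which lie more than a factor of ten
below those of Ref.~\cite{pg}.

For solution B the overlap of the two states is a small correction. In the basis
$(\psi_1,\psi_2)$, at $s=(3.077-0.175i)$ GeV$^2$, Eq.~(\ref{prop}) gives
\begin{equation}
(\Delta^{-1})_{11}=-0.435-0.453i,\qquad(\Delta^{-1})_{12}=-0.024-0.036i
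\end{equation}
in GeV$^2$. To leading order, the upper pole acquires a $\psi_1$ component
$-(\Delta^{-1})_{12}/(\Delta^{-1})_{11}=-0.068-0.013i$. This moves the pole by
about 1 MeV and lowers $b$ to 0.03, so the hypothesis of Eq.~(\ref{main}) is met
at the pole as well.

Conversely, for the $K$-matrix couplings the limit $b\le0.20$ requires
$25^\circ\le\theta\le54^\circ$. It then implies
$\Gamma_{K\bar K}/\Gamma_{K^*\bar K}<0.10$ for $\phi(1680)$, as observed. Such
angles need only a small mixing term, because the two masses differ by just 74
MeV. The off-diagonal element $\frac12(m_2-m_1)\sin2\theta$ is 28--37 MeV, which
would rotate the $\rho$ and $K^*$ pairs by less than $9^\circ$. The diagonal mass
of $\phi_D$ is 1706--1741 MeV, in line with the equal-spacing value
$2m_{K^*(1680)}-m_{\rho(1700)}=1716\pm41$ MeV. This last agreement is only
indicative, since equal spacing fails for the nonet $V_E$.

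\medskip\noindent\textit{Tests and limitations.}
If $X(1750)$ is the partner, it must be an isoscalar with $K\bar K$ as its main
decay mode. Table 2 also gives $\Gamma_{\phi\eta}/\Gamma_{K\bar K}=0.17\,b<0.035$,
so it should be almost absent from $\phi\eta$. If the partner lies at 1930 MeV
instead, Eq.~(\ref{pm}) requires a width of at least about 120 MeV for any mixing.

Our results do not prove the identification. The mass of $X(1750)$ is an input,
and production is outside the model. In particular, $X(1750)$ has not been
established in $e^+e^-$ annihilation. If $\phi_D$ had no coupling to the photon,
the leptonic width of $X(1750)$ relative to that of $\phi(1680)$ would be about
$\tan^2\theta\ge0.2$. A smaller value would require a direct leptonic coupling of
$\phi_D$. Deciding this needs a coupled-channel fit of the cross sections, which
we have not performed.

Furthermore, Eq.~(\ref{main}) leaves only a few tens of MeV for other channels.
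One of them is $K_1(1270)\bar K$, which opens near 1750 MeV and dominates in quark
models at higher masses \cite{wang}. Finally, the large width for
$K^*(1410)\to K^*\pi$ \cite{pg} remains unexplained. It would call for
$g_{EVP}\gtrsim33$, that is $u\lesssim0.5$, which stays within the range discussed
after Eq.~(\ref{dark}).

\section{Conclusions}

We have extended the flavour-symmetric description of excited vector mesons to an
arbitrary $s\bar s$ mass matrix and summed the loops of the common decay channels.
The $PP$ and $VP$ widths of each pole obey Eq.~(\ref{ellipse}), which contains no
mixing angle and includes the earlier predictions as a special case. A large
$K^*\bar K$ width of the missing state is not required by flavour symmetry, but if
it is small, the $K\bar K$ width is fixed. At the mass of $X(1750)$, the measured
limit on $K^*\bar K$ gives a $PP$ and $VP$ width of 98--130 MeV, compared with the
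observed total of $120\pm10$ MeV. The same couplings accommodate the small
$K\bar K$ fraction of $\phi(1680)$. Hence $X(1750)$ is a quantitative candidate for
the last member of the two nonets. Joint analyses of $K\bar K$, $K^*\bar K$ and
$\phi\eta$ at GlueX, BESIII and VEPP-2000 can test this assignment.

\end{document}
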